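# Exact Inlining and the Completeness of Separation Logic Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inlining lets a deductive verifier look for bugs before anyone has written method specifications or loop invariants. In automatic separation logic verifiers, it can report errors that do not exist, because the verifier must guess which resources to hand to a library. The known remedy is a side condition on the program. Even under that condition, a reported error need not be a bug.

In this paper, we determine exactly which interactions a separation logic contract permits. A trace of calls and returns is safe for every verified library if and only if one explicit formula is valid. We deduce that concurrent separation logic with ghost state and one prophecy variable is complete for both the clients and the libraries of a contract. For first-order contracts with existential quantifiers, fractional permissions, and nested magic wands, this yields bounded verification with no false positives, no missed bugs within the bound, and no condition on the program. The check reduces in polynomial time to the first-order theory of the data. We also prove that this cost is unavoidable: every sound verification-preserving verifier with basic automation decides linear real arithmetic. Finally, wildcard permissions alone need only one quantifier-free query, whereas automatic folding of recursive predicates makes verification-preserving inlining impossible.

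## 1 Introduction

Bounded verification replaces calls by method bodies up to some depth and checks the result. Library calls remain and are handled through their contracts. The technique is useful only if developers can trust the errors it reports.

Dardinier, Parthasarathy, and Müller [2023] showed that this trust can be misplaced in automatic verifiers for separation logic (SL). A precondition can often be satisfied in several ways, and verifiers choose among them heuristically. Inlining changes the available resources, and hence the choice. The authors call inlining *verification-preserving* when a program that verifies under some annotation still verifies after inlining. They give a sufficient condition for this property, for verifiers with local and deterministic heuristics.

Two questions remain. First, can a verifier be verification-preserving for *all* programs, and at what cost? Second, when is a reported error a *bug*, rather than a limitation of the verifier or of the logic? The second question is one of completeness for open programs. It asks what a contract with abstract predicates and ghost state requires of the two parties.

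**Approach.** We associate a formula with each trace of library calls and returns. If the formula is valid, it justifies the client. If it is invalid, we turn a countermodel into a *verified library that crashes on the trace*. The same construction gives a proof for every library whose traces respect the contract. For first-order contracts, validity has a cut-free calculus, from which we obtain verification conditions.

**Contributions and outline.**

- We show that even an optimal resolution of each choice, the angelic semantics of Dardinier et al. [2025], rejects safe programs (Sect. 2). We then explain our alternative (Sect. 3).
- We characterize the traces that a contract permits, and prove completeness for concurrent clients and libraries (Theorem 4.8).
- We give exact verification conditions for inlined programs (Theorem 5.2), which are quantifier-free queries for wildcard contracts (Theorem 5.3).
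- We prove a matching lower bound for verification-preserving verifiers, and an impossibility result for automatic folding (Sect. 6). Neither uses a complexity-theoretic assumption.

Our logic is affine, so resources may be leaked, and it proves partial correctness. It has no step-indexing and no resource introspection. Client and library communicate by passing data, without callbacks, and memory that they share is treated as one more library. Thus "safe" always means safe given the contracts alone. The proofs are not mechanized.

## 2 The Problem

We adapt the lock library of Dardinier et al. [2023]. Here $Q$ and $P$ are abstract predicates and $y$ is the result.

$$
\{\mathsf{true}\}\ \mathtt{alloc}()\ \{Q(y)\}\qquad
\forall z.\ \{Q(z)\}\ \mathtt{crLock}()\ \{P(y,z)\}\qquad
\{P(l,x)\}\ \mathtt{acquire}(l,x)\ \{P(l,x)\}
$$

Consider three clients that begin with `a := alloc(); b := alloc(); l := crLock()` and continue as follows.

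```
(1)  acquire(l,a)
(2)  if (*) { acquire(l,a) } else { acquire(l,b) }
(3)  acquire(l,a); acquire(l,b)
```

**Heuristic choices.** Client (1) verifies if $z$ is instantiated with $a$. A heuristic that picks $b$ reports a false positive. If `crLock` is called from a helper method with precondition $Q(a)$, the heuristic has no choice. Inlining that helper therefore breaks verification.

**Optimal choices.** Client (2) has no successful instantiation when $a\neq b$, so backtracking does not help. Yet it is safe with every verified library, because each of its executions is an execution of client (1) or of its mirror image.

Client (3) has no successful instantiation either. Theorem 4.8 shows that it has a real bug: some library meets all three contracts and crashes with this client. An exact method must distinguish (2) from (3).

## 3 Trace Formulas: Key Ideas

**One formula per trace.** Choosing a logical variable has no effect on execution, so the choice may depend on the entire trace. For a trace of client (1), the obligation is essentially

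$$Q(a) \mathbin{-\!\!*} Q(b) \mathbin{-\!\!*} \exists z.\ Q(z) * \big(P(l,z) \mathbin{-\!\!*} P(l,a)\big).$$

A prophecy variable makes the trace available to a proof in advance.

**Failed proofs are library invariants.** Suppose that the formula is invalid. Take a library that follows the trace and crashes at its end, and give it the invariant *"the resources outside the library do not justify the rest of the trace."* The library can maintain this invariant at every call and return. At the end of the trace nothing is left to justify, so the invariant is false. The proof of the library therefore regards the crash as unreachable.

**Exact checking needs alternation.** The client chooses the witnesses in preconditions, and the library chooses those in postconditions. These choices alternate, even in a program without branches. An annotation can supply the client's strategy, and inlining erases it. A verification-preserving verifier must decide whether such a strategy exists.

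## 4 Completeness of Contracts

### 4.1 State Model and Assertion Language

Fix a many-sorted structure $\mathbb D$ of data. One sort is $\mathbb R$, with order and rational linear terms. Terms may use if-then-else, and single letters may denote tuples. A *pure fact* $\varphi$ is a quantifier-free formula over $\mathbb D$. Assertions are

$$A ::= \varphi \mid [p]P(t) \mid X(t) \mid A*A \mid A\lor A \mid \exists z.\,A \mid \forall x.\,(A \mathbin{-\!\!*} A).$$

An *atom* $[p]P(t)$ denotes the real amount $p$ of an abstract predicate, and we omit the amount 1. The symbol $X$ is a predicate variable, $z$ ranges over data or predicate variables, and $x$ is a possibly empty tuple of data variables. Assertions without predicate variables are *first-order*. A *wildcard* is an assertion $\exists p.\ p>0 * [p]P(t)$, where $p$ does not occur in $t$.

An *interface* consists of finitely many contracts

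$$\forall z.\ \{\mathit{Pre}_\ell(x,z)\}\ \ y:=\ell(x)\ \ \{\mathit{Post}_\ell(x,z,y)\}$$

and finitely many first-order *laws* $\forall x.\ A\Rrightarrow B$ with $A$ wand-free. A logical variable $z$ can select one of several proof rules. Laws are ghost steps that may be used anywhere, whereas explicit ghost statements are library calls. An *exclusion law* has $B=\mathsf{false}$. Exclusion laws can state, for example, that a heap location has a single value and total permission at most 1.

**Definition 4.1. Model.** Let $(\Sigma,\oplus,u)$ be a partial commutative monoid. A *property* is a subset of $\Sigma$ that is closed under adding resources. For properties, $Y*Z$ is the set of defined sums. A *model* equips $\Sigma$ with:

1. a monotone *update* operator $U$ on properties such that $Y\subseteq UY$, $UUY\subseteq UY$, and $(UY)*Z\subseteq U(Y*Z)$;
2. for each predicate instance $\alpha=P(v)$, properties $[\![[p]\alpha]\!]$ that equal $\Sigma$ for $p\le0$ and satisfy $[\![[p+q]\alpha]\!]=[\![[p]\alpha]\!]*[\![[q]\alpha]\!]$ for $p,q\ge0$.

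Pure facts denote $\Sigma$ or $\varnothing$, disjunction and $\exists$ denote unions, and predicate variables range over families of properties. An element $a$ satisfies $\forall x.(A \mathbin{-\!\!*} B)$ if, for all $v$ and all $b\in[\![A(v)]\!]$, the sum $a\oplus b$ is undefined or lies in $U[\![B(v)]\!]$. Finally, each law must satisfy $[\![A(v)]\!]\subseteq U[\![B(v)]\!]$ for all $v$.

Our wands may thus perform ghost updates, as view shifts do in Iris [Jung et al. 2018]. We write $A\Rrightarrow B$ if $[\![A]\!]\subseteq U[\![B]\!]$ in every model, for all values of the free variables. A closed assertion $A$ is *valid* if $\mathsf{true}\Rrightarrow A$, that is, if $u\in U[\![A]\!]$ in every model.

If there are no laws, the *plain model* $\mathcal N$ consists of the finitely supported maps from predicate instances to $\mathbb R_{\ge0}$. Its update operator is the identity, and $[p]\alpha$ means that the amount of $\alpha$ is at least $p$.

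### 4.2 Clients, Libraries, and Their Proofs

A *trace* is a finite sequence of events $\mathsf{call}_j(\ell,v)$ and $\mathsf{ret}_j(w)$. Calls are numbered consecutively. Each return closes an open call, and calls may overlap. We write $\tau_{\le n}$ for the prefix of length $n$. Call $j$ has its own copy $z_j$ of the logical variables. We write $\mathit{Pre}_j$ and $\mathit{Post}_j$ for its contract, instantiated with $z_j$ and with the actual arguments and result.

A *client* is a transition system with initial and failed configurations, whose steps are silent or labelled with events. Each configuration determines its open calls. The client *produces* $\tau$ if some finite execution has trace $\tau$. It *fails on* $\tau$ if such an execution ends in a failed configuration. Clients may have threads, recursion, and a private heap.

**Definition 4.2. Client outline.** An *outline* assigns to each configuration $c$ an assertion $J(c)$ over the logical variables of its open calls, such that:

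- $\mathsf{true}\Rrightarrow J(c)$ if $c$ is initial, and $J(c)\Rrightarrow\mathsf{false}$ if $c$ is failed;
- $J(c)\Rrightarrow J(c')$ for a silent step from $c$ to $c'$;
- $J(c)\Rrightarrow\exists z_j.\ \mathit{Pre}_j*J(c')$ for a step that makes call $j$;
- $J(c)*\mathit{Post}_j\Rrightarrow J(c')$ for a step that receives return $j$.

A *library* has shared states $s$, at least one of them initial, and local states $k$. A call $\ell(v)$ creates a thread in the local state $\mathit{start}(\ell,v)$. An atomic step of a thread takes $(s,k)$ to some $(s',k')$, or crashes. Some local states are final and carry a result, and a thread in such a state may return that result. The library *produces* $\tau$ if some finite execution has trace $\tau$. It *crashes on* $\tau$ if such an execution can be followed by a crash.

Libraries are verified thread-modularly, in the style of the Views framework [Dinsdale-Young et al. 2013].

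**Definition 4.3. Library certificate.** A *certificate* for an initial state $s_0$ consists of a model, a partial commutative monoid $E$ of private ghost state, an invariant $I(s,r)$ with $r\in\Sigma\times E$, and properties $O_{\ell,v,z}(k)$ of $\Sigma\times E$. For each $O=O_{\ell,v,z}$ we require:

- **(C1)** $I(s_0,r)$ holds for some $r$.
- **(C2)** If $a\in UY$ and $I(s,(a\oplus f,e))$, then $I(s,(b\oplus f,e))$ for some $b\in Y$.
- **(C3)** $[\![\mathit{Pre}_\ell(v,z)]\!]\times E\subseteq O(\mathit{start}(\ell,v))$, and $O(k)\subseteq (U[\![\mathit{Post}_\ell(v,z,w)]\!])\times E$ if $k$ is final with result $w$.
- **(C4)** If $r\in O(k)$ and $I(s,r\oplus f)$, then $(s,k)$ cannot crash, and for each step to $(s',k')$ there is $r'\in O(k')$ with $I(s',r'\oplus f)$.

A library is *certified* if each initial state has a certificate.

A client is *safe with* a library if there is no trace that one of them produces and on which the other fails or crashes. It is *safe* if it is safe with every certified library.

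**Lemma 4.4. Soundness.** *A client that has an outline is safe.*

*Proof.* Merge an execution of the client and an execution of a certified library that have the same trace. We maintain values for the $z_j$ of the open calls, and an element $r$ such that $I(s,r)$ holds and $r$ lies in the separating conjunction of $[\![J(c)]\!]\times E$ with the properties $O(k_j)$ of the open calls.

By (C2), an update can be removed from any factor, with the other factors as the frame. The claim therefore holds initially by (C1). Silent client steps preserve it by the outline, and library steps by (C4). At a call, the outline provides $z_j$ and a factor $\mathit{Pre}_j$, which (C3) gives to the new thread. At a return, (C3) provides $\mathit{Post}_j$, which the outline absorbs.

A crash would contradict (C4). A failure would give a factor in $U\varnothing$, which contradicts (C2). ∎

### 4.3 Trace Formulas and Prophecies

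**Definition 4.5. Trace formula.** For a trace $\tau$ and $F\in\{\mathsf{true},\mathsf{false}\}$, let $G_{|\tau|}=F$ and

$$
G_n=\begin{cases}\exists z_j.\ \mathit{Pre}_j*G_{n+1}&\text{if event } n+1 \text{ is call } j,\\ \mathit{Post}_j \mathbin{-\!\!*} G_{n+1}&\text{if event } n+1\text{ is return } j.\end{cases}
$$

The free variables of $G_n$ belong to the calls that are open after $n$ events. We write $G^F(\tau)$ for $G_0$. The trace is *admissible* if $G^{\mathsf{true}}(\tau)$ is valid, and *impossible* if $G^{\mathsf{false}}(\tau)$ is valid.

We now add a prophecy variable that predicts the trace. For a client $C$, the client $C^p$ has configurations $(c,\tau,n)$. It starts with an arbitrary $\tau$ and $n=0$. It performs an event only if that is event $n+1$ of $\tau$, and then increments $n$. Clearly, $C$ and $C^p$ produce, and fail on, the same traces.

For a library $L$, the library $L|\tau$ adds a shared counter $n$, initially 0. A call $\ell(v)$ starts in the state $\mathit{wait}(\ell,v)$ and has three kinds of steps.

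- *Enter.* From $\mathit{wait}(\ell,v)$, if event $n+1$ of $\tau$ is $\mathsf{call}_j(\ell,v)$, increment $n$ and move to $\mathit{run}(j,\mathit{start}(\ell,v))$.
- *Run.* In $\mathit{run}(j,k)$, perform the steps and crashes of $L$ from $k$.
- *Leave.* From $\mathit{run}(j,k)$, if $k$ is final with result $w$ and event $n+1$ is $\mathsf{ret}_j(w)$, increment $n$ and move to the final state $\mathit{done}(w)$.

The library $L^p$ has an arbitrary $\tau$ in its initial state and behaves as $L|\tau$. An execution of $L$ with trace $\tau$ becomes one of $L|\tau$ by entering right after each call and leaving right before each return. Conversely, erasing these steps gives an execution of $L$. Thus $L$ and $L^p$ produce, and crash on, the same traces.

**Lemma 4.6. Outlines from valid formulas.** *If $C$ produces only admissible traces and fails only on impossible ones, then $C^p$ has an outline.*

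*Proof.* Fix $\tau$. If $C$ fails on a prefix of $\tau$, let $\sigma$ be the shortest such prefix and let $F=\mathsf{false}$. Otherwise, let $\sigma$ be the longest prefix that $C$ produces and let $F=\mathsf{true}$. In both cases $G^F(\sigma)$ is valid.

Let $J(c,\tau,n)$ be the formula $G_n$ for $\sigma$ and $F$ if $n\le|\sigma|$ and $C$ reaches $c$ with trace $\tau_{\le n}$. Otherwise, let it be $\mathsf{false}$. The condition on initial configurations is the validity of $G_0$.

It remains to consider configurations where $J=G_n$. If $c$ is failed, then $n=|\sigma|$ and $G_n=\mathsf{false}$. Silent steps leave $J$ unchanged. For $n<|\sigma|$, the conditions on events follow from Definition 4.5. For $n=|\sigma|$, either $G_n=\mathsf{false}$, or no event is enabled because $\sigma$ is longest. ∎

**Lemma 4.7. Certificates from invalid formulas.** *Let $\sigma$ be a prefix of $\tau$. The library $L|\tau$ is certified in each of the following cases:*

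*(a) $\sigma$ is not admissible, and $L$ crashes on no proper prefix of $\sigma$.*

*(b) $\sigma$ is not impossible, $L$ crashes on no prefix of $\sigma$, and $L$ produces no longer prefix of $\tau$.*

*Proof.* Let $F$ be $\mathsf{true}$ in case (a) and $\mathsf{false}$ in case (b). Let $G_n$ be the formulas for $\sigma$ and $F$, and choose a model with $u\notin U[\![G_0]\!]$.

Let $E$ consist of the finite partial maps from call numbers to tuples $(\ell,v,z,k)$, under disjoint union. Define

$$
\begin{aligned}
O_{\ell,v,z}(\mathit{wait}(\ell,v))&=[\![\mathit{Pre}_\ell(v,z)]\!]\times E,\\
O_{\ell,v,z}(\mathit{run}(j,k))&=\Sigma\times\{e\mid e(j)=(\ell,v,z,k)\},\\
O_{\ell,v,z}(\mathit{done}(w))&=[\![\mathit{Post}_\ell(v,z,w)]\!]\times E,
\end{aligned}
$$

and let $O_{\ell,v,z}$ be empty on all other local states. Let $I((s,n),(a,e))$ hold if and only if:

1. $n\le|\sigma|$;
2. $L$ has an execution with trace $\tau_{\le n}$ that ends in $s$, whose open calls and local states are exactly those recorded in $e$;
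3. $a\notin U[\![G_n]\!]$, where each $z_j$ has the value recorded in $e$.

Condition (C1) holds with $r=(u,\varnothing)$, and (C3) is immediate.

For (C2), suppose that no suitable $b$ exists. Then $Y*{\uparrow}f\subseteq U[\![G_n]\!]$, where ${\uparrow}f$ is the set of extensions of $f$. Hence $a\oplus f\in (UY)*{\uparrow}f\subseteq U[\![G_n]\!]$, which contradicts item 3.

For (C4), let the thread hold $(a,e_1)$ and let the frame be $(f,e_2)$. We first show that the thread cannot crash, and that $n<|\sigma|$ if it can enter or leave.

- In case (a), $G_{|\sigma|}=\mathsf{true}$, so item 3 forces $n<|\sigma|$. By item 2, a crash would be a crash of $L$ on a proper prefix of $\sigma$.
- In case (b), item 2 excludes a crash directly. An enabled enter or leave step shows that $L$ produces $\tau_{\le n+1}$, so $n<|\sigma|$.

Now consider each step.

*Enter.* Here $a\in[\![\mathit{Pre}_j]\!]$ with $z_j=z$, and $j$ is not yet recorded. Give the thread $(u,\ e_1[j\mapsto(\ell,v,z,\mathit{start}(\ell,v))])$. If $f$ were in $U[\![G_{n+1}]\!]$, we would have
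$$a\oplus f\in[\![\mathit{Pre}_j]\!]*U[\![G_{n+1}]\!]\subseteq U[\![G_n]\!].$$
This contradicts item 3 before the step, so item 3 holds after it.

*Run.* Update the local state recorded in $e_1(j)$. Item 3 is unaffected.

*Leave.* By item 3, $a\oplus f$ does not satisfy $\mathit{Post}_j \mathbin{-\!\!*} G_{n+1}$. So there is $b\in[\![\mathit{Post}_j]\!]$ such that $a\oplus b\oplus f$ is defined and lies outside $U[\![G_{n+1}]\!]$. Give the thread $a\oplus b$, together with $e_1$ without its entry for $j$. This pair lies in $O_{\ell,v,z}(\mathit{done}(w))$, because $e_1(j)$ recorded $\ell$, $v$, and $z$.

In each case, item 2 is preserved by extending the execution of $L$ with the corresponding call, step, or return. ∎

### 4.4 The Completeness Theorem

**Theorem 4.8. Completeness of contracts.** *The following hold for every interface.*

**(A) Traces.** *A trace is admissible if and only if no certified library crashes on any of its prefixes. It is impossible if and only if no certified library produces it.*

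**(B) Clients.** *The following are equivalent:*

1. *$C$ is safe with every certified library.*
2. *$C$ produces only admissible traces and fails only on impossible ones.*
3. *$C^p$ has an outline.*

**(C) Libraries.** *The following are equivalent:*

1. *Every client that has an outline is safe with $L$.*
2. *$L$ produces no impossible trace and crashes on no admissible one.*
3. *$L^p$ is certified.*

*Proof.* **(A)** Let $C_\tau$ be the client that performs the events of $\tau$ in order. Let $C'_\tau$ be the same client with its last configuration failed. The formulas $G_n$ form an outline of $C_\tau$ if $\tau$ is admissible, and of $C'_\tau$ if $\tau$ is impossible. Lemma 4.4 gives both forward implications.

Suppose that $\tau$ is not admissible. Since $A \mathbin{-\!\!*} \mathsf{true}$ denotes $\Sigma$, dropping the trailing returns of $\tau$ keeps it inadmissible. We may therefore assume that $\tau$ ends with its $K$-th call, where $K\ge1$.

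Let $L_K$ be the library in which each call takes one step. That step increments a shared counter, initially 0, and picks an arbitrary result, except that it crashes if the counter would reach $K$. Then $L_K$ crashes on $\tau$ and on no proper prefix. By Lemma 4.7(a), $L_K|\tau$ is certified, and it crashes on $\tau$.

If $\tau$ is not impossible, take instead the library $L_\infty$ that never crashes. By Lemma 4.7(b) with $\sigma=\tau$, the library $L_\infty|\tau$ is certified, and it produces $\tau$.

**(B)** The traces that $C$ produces are closed under prefixes, so (A) shows that (1) implies (2). Lemma 4.6 shows that (2) implies (3), and Lemma 4.4 that (3) implies (1).

**(C)** The clients $C_\tau$ and $C'_\tau$ show that (1) implies (2). Lemma 4.4 shows that (3) implies (1). Assume (2) and fix $\tau$. If $L$ crashes on a prefix of $\tau$, apply Lemma 4.7(a) to the shortest such prefix. Otherwise, apply Lemma 4.7(b) to the longest prefix that $L$ produces. Thus every $L|\tau$ is certified, which is (3). ∎

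The prophecy cannot be dropped from (B). Evaluate an outline of client (2) from Sect. 2 in $\mathcal N$, with $a\ne b$. Its assertion after `crLock` would have to admit a state that contains only one of $P(l,a)$ and $P(l,b)$. Yet the two branches force this assertion to entail each of them. The same model refutes the trace formula of client (3), so that client is unsafe.

## 5 Automation for Exact Inlining

In this section, all contracts are first-order. We characterize validity by a calculus, and then express proof search as a verification condition.

### 5.1 A Calculus for Trace Formulas

We allow data values as constants. A *context* $\Delta$ consists of a finitely supported map from predicate instances to $\mathbb R_{\ge0}$ and a finite multiset of closed assertions other than atoms. Contexts are added componentwise. The context $\langle A\rangle$ contains just $A$; for an atom $[p]\alpha$, it contains the amount $\max(p,0)$ of $\alpha$. The relation $\vdash$ is the least one closed under the following rules.

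| Kind | Conclusion | Premises |
|---|---|---|
| right | $\Delta\vdash\varphi$ | $\varphi$ is true |
| right | $\Delta\vdash[p]\alpha$ | $p\le\Delta(\alpha)$ |
| right | $\Delta+\Theta\vdash A*B$ | $\Delta\vdash A$ and $\Theta\vdash B$ |
| right | $\Delta\vdash\exists x.A$ | $\Delta\vdash A(v)$ for some $v$ |
| right | $\Delta\vdash\forall x.(A \mathbin{-\!\!*} B)$ | $\Delta+\langle A(v)\rangle\vdash B(v)$ for all $v$ |
| left | $\Delta+\langle\varphi\rangle\vdash G$ | $\varphi$ is false |
| left | $\Delta+\langle A*B\rangle\vdash G$ | $\Delta+\langle A\rangle+\langle B\rangle\vdash G$ |
| left | $\Delta+\langle\exists x.A\rangle\vdash G$ | $\Delta+\langle A(v)\rangle\vdash G$ for all $v$ |
| left | $\Delta+\Theta+\langle\forall x.(A \mathbin{-\!\!*} B)\rangle\vdash G$ | $\Delta\vdash A(v)$ and $\Theta+\langle B(v)\rangle\vdash G$ for some $v$ |
| law $\forall x.A\Rrightarrow B$ | $\Delta+\Theta\vdash G$ | $\Delta\vdash A(v)$ by right rules alone, and $\Theta+\langle B(v)\rangle\vdash G$, for some $v$ |

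Disjunction is treated as an existential quantifier over two values. By induction on derivations, *weakening* holds: $\Delta\vdash G$ implies $\Delta+\Theta\vdash G$. The next proof follows the method of Okada [2002].

**Lemma 5.1. Cut-free completeness.** *A closed first-order assertion $A$ is valid if and only if $0\vdash A$.*

*Proof.* For soundness, interpret a context as the separating conjunction of its contents. Then $[\![\Delta+\Theta]\!]=[\![\Delta]\!]*[\![\Theta]\!]$, and $\Delta\vdash G$ implies $[\![\Delta]\!]\subseteq U[\![G]\!]$ by induction. The rules that split the context use $(UY)*(UZ)\subseteq U(Y*Z)$ and $UUY\subseteq UY$. The other cases follow directly from the semantics.

For completeness, we build a model on the monoid of contexts. Say that $\Delta$ *passes the test* $(\Theta,G)$ if $\Delta+\Theta\vdash G$. Let $UY$ be the set of contexts that pass every test passed by all members of $Y$. By weakening, $UY$ is a property. The operator $U$ is monotone, extensive, and idempotent by construction.

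If all of $Y*Z$ passes $(\Theta,G)$ and $\Delta'\in Z$, then all of $Y$, and hence all of $UY$, passes $(\Delta'+\Theta,G)$. So $(UY)*Z\subseteq U(Y*Z)$. Put $[\![[p]\alpha]\!]=\{\Delta\mid p\le\Delta(\alpha)\}$, which satisfies the splitting equation.

We prove two claims by induction on closed $A$:

- (i) $\langle A\rangle\in U[\![A]\!]$.
- (ii) Every $\Delta\in[\![A]\!]$ satisfies $\Delta\vdash A$, by right rules alone if $A$ is wand-free.

For atoms and true facts, both claims are immediate. For a false fact, (i) is its left rule and (ii) is vacuous. For $*$, $\exists$, and $\lor$, claim (ii) follows from the right rule. For (i), take a test passed by all of $[\![A]\!]$. Claim (i) for the components shows that the contexts in the premises of the left rule pass it. Hence $\langle A\rangle$ passes it.

Let $W=\forall x.(A \mathbin{-\!\!*} B)$. For (i), take $\Delta\in[\![A(v)]\!]$ and a test $(\Theta,G)$ passed by all of $[\![B(v)]\!]$. By induction, $\Delta\vdash A(v)$ and $\langle B(v)\rangle+\Theta\vdash G$. The left rule shows that $\langle W\rangle+\Delta$ passes the test. Thus $\langle W\rangle\in[\![W]\!]$.

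For (ii), let $\Delta\in[\![W]\!]$. Each $\Theta\in[\![A(v)]\!]$ has $\Delta+\Theta\in U[\![B(v)]\!]$. By (ii) for $B$ and the test $(0,B(v))$, we get $\Delta+\Theta\vdash B(v)$. By (i) for $A$, we get $\Delta+\langle A(v)\rangle\vdash B(v)$. The right rule gives $\Delta\vdash W$.

The argument for $\langle W\rangle\in[\![W]\!]$, with the law rule in place of the left rule, shows that every law holds. So we have a model. If $A$ is valid, then $0\in U[\![A]\!]$, and (ii) with the test $(0,A)$ gives $0\vdash A$. ∎

This one model refutes every invalid assertion. For first-order contracts, all certificates in Theorem 4.8 can therefore use the same interpretation of the abstract predicates, independently of the prophecy.

### 5.2 Exact Verification Conditions

A *program* consists of a main statement and client methods. Statements are built from assignments, `havoc`, `assume` and `assert` of pure facts, sequencing, nondeterministic choice, parallel composition, client calls, and library calls. Loops are recursive methods.

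A program denotes a client. A library call emits a call event and then accepts a return event with any result, and a violated `assert` leads to a failed configuration. The *inlining* $\mathit{inl}^n(s)$ expands client calls to depth $n$ and replaces deeper ones by `assume false`. We call a program without client calls *flat*.

**Theorem 5.2. Exact inlining.** *Suppose that all laws are exclusion laws. From the interface and a flat program $s$, one can compute in polynomial time a first-order sentence $\mathit{VC}(s)$ over $\mathbb D$ that is true if and only if $s$ is safe. For an arbitrary program $s$, the following are equivalent:*

1. *$\mathit{VC}(\mathit{inl}^n(s))$ is true for every $n$.*
2. *$s$ is safe with every certified library.*
3. *$s$, extended with a prophecy variable, has an outline.*

*Proof.* For flat $s$, consider the following game. A refuter picks a finite execution of $s$, including its schedule and data values. Its length is linear in the size of $s$. If its trace is $\tau$, the refuter challenges $G^{\mathsf{true}}(\tau)$, or alternatively $G^{\mathsf{false}}(\tau)$ if the execution has failed. From then on, a prover picks a rule instance for the current sequent, and the refuter picks one of its premises. The prover wins on reaching an instance with no sequent among its premises.

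Plays have polynomial length. Each rule other than the law rule decreases the total size of the goal and the assertions in the context. For an exclusion law, the second premise is closed at once, and the first only decomposes the left side of the law. By Lemma 5.1 and Theorem 4.8(B), the prover has a winning strategy exactly when $s$ is safe.

Represent an assertion by a subformula and registers for the values of its variables. Represent the amounts by the list of atoms added so far, summing entries with equal arguments. To split a context, the prover gives one bit per assertion and one real share per list entry. So each move consists of polynomially many bits and data values, and bits can be coded by signs of reals.

A deterministic referee checks the moves in polynomially many steps, and the first illegal move loses. Each step of the referee is a bit operation, or an operation or test of $\mathbb D$ on registers. Let $\mathit{VC}(s)$ quantify over the moves in order, universally for the refuter and existentially for the prover. It then states that the referee accepts. As in the Cook–Levin construction, this takes one further variable for each bit and register at each time. The sentence has polynomial size.

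Finally, a finite execution has finite call depth. The traces that $s$ produces, or fails on, are therefore exactly those of its inlinings. This proves that (1) and (2) are equivalent, and Theorem 4.8(B) adds (3). ∎

The check is a decision procedure whenever the theory of $\mathbb D$ is decidable. If it fails, some certified library exposes a bug, so no sound verifier accepts the program under any annotation. This conclusion does not depend on the heuristics of that verifier, which may be non-local or may backtrack.

### 5.3 Wildcards

Wildcards introduce alternating quantifiers, but these can be eliminated. Suppose that there are no laws and no logical variables. Suppose also that each pre- and postcondition is a separating conjunction of pure facts, atoms, and wildcards.

The *sign algorithm* reads a trace and keeps a pair $(c_\alpha,s_\alpha)$, initially $(0,0)$, for each instance $\alpha$.

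- An atom $[p]\alpha$ adds $\max(p,0)$ to $c_\alpha$ in a postcondition, and subtracts it in a precondition.
- The *first* wildcard for $\alpha$ sets $s_\alpha$ to $+1$ in a postcondition, and to $-1$ in a precondition. Later wildcards for $\alpha$ are ignored.
- The algorithm stops and *blocks* at a postcondition with a false fact.
- It stops and *rejects* at a precondition that has a false fact, or that leaves some pair lexicographically below $(0,0)$.

**Theorem 5.3. Exact wildcards.** *For such interfaces, a trace is admissible if and only if the sign algorithm does not reject it. It is impossible if and only if the algorithm blocks. Hence safety of a flat program reduces in polynomial time to one quantifier-free unsatisfiability query.*

*Proof.* First, a trace formula is valid if it holds in $\mathcal N$. To see this, we show by downward induction on $n$ that $\Theta\in[\![G_n]\!]$ in $\mathcal N$ implies $\Theta\vdash G_n$. At a call, use the right rules. At a return, use the right rule for wands and decompose the postcondition by left rules. Each branch meets a false fact or adds amounts that satisfy the postcondition. In the latter case, the induction hypothesis and weakening apply.

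Truth in $\mathcal N$ is a game in which the prover picks positive amounts for the wildcards in preconditions, and the refuter for those in postconditions. Transferring further resources helps neither player, since properties are closed under extension. The prover loses at a negative balance or a false fact in a precondition, and wins at a false fact in a postcondition. At the end of the trace, the prover wins if $F=\mathsf{true}$.

Let $N\ge1$ bound the number of wildcards, and let $\gamma>0$ be smaller than every nonzero $|c_\alpha|$ in the run. Either player can use the following strategy. Pick every amount below $\gamma/N$. If the opponent played the first wildcard for this instance, with amount $\delta$, also pick it below $\delta/N$.

If the prover plays this way, the balance of $\alpha$ is nonnegative whenever $(c_\alpha,s_\alpha)\ge(0,0)$. For $c_\alpha>0$, the prover's wildcards total less than $\gamma$. For the pair $(0,+1)$, they total less than $\delta$. For $(0,0)$, no wildcard has occurred. Symmetrically, if the refuter plays this way, the balance is negative whenever $(c_\alpha,s_\alpha)<(0,0)$. Pure facts do not depend on these choices, so the algorithm computes the outcome of the game.

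With this algorithm as the referee in Theorem 5.2, the prover has no moves. Unsafety is then an existential sentence. ∎

## 6 Limits of Automation

A verifier could be verification-preserving without being exact, and one might hope that this is cheaper. We show that it is not. In this section, $\mathbb D$ is linear real arithmetic.

A *verifier* is a terminating algorithm that accepts or rejects an interface together with a program whose client methods carry contracts. It is *sound* if it accepts only safe programs. It is *preserving* if it accepts all inlinings of each program that it accepts. Statement sequences are lists, so an inlined empty body disappears.

Rejecting everything is sound and preserving, so we need a minimal standard. The *greedy executor* checks straight-line method bodies against contracts that are existentially quantified separating conjunctions of facts and atoms. It keeps a path condition and a list of atoms, called chunks. It gives up if two chunks ever have the same predicate name.

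- To inhale an assertion, it records the facts and chunks, with fresh symbols for bound variables.
- To exhale an assertion, it works from left to right and matches each atom with the chunk of that name. It binds unbound arguments to those of the chunk, and an unbound amount to the *whole* amount of the chunk. It proves the remaining equalities, the sufficiency of the amount, and all pure facts from the path condition. It then subtracts the amount and drops exhausted chunks.

A verifier is *basic* if it accepts everything that this executor accepts. The executor never chooses between chunks, and it asks only quantifier-free queries. Its treatment of fractions is the VeriFast heuristic described by Dardinier et al. [2023].

We use the following theorem of Berman [1980]. The first-order theory of $(\mathbb R,0,1,+,<)$ is complete, under polynomial-time reductions, for alternating time $2^{O(n)}$ with $n$ alternations.

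**Theorem 6.1. The cost of preservation.** *There is a polynomial-time map from sentences of this theory to flat straight-line programs, with law-free and wand-free interfaces, such that every sound, basic, preserving verifier accepts exactly the images of the true sentences. No such verifier runs in time $2^{n^{o(1)}}$, or in polynomial time with an NP oracle.*

*Proof.* We first make all quantifiers range over $(0,1)$. Replace the constant 1 by a universally quantified positive variable, which preserves truth by scaling. Write the result in prenex form, as $\Phi=Q_1x_1\dots Q_kx_k\,\varphi$.

By quantifier elimination, each suffix $Q_{i+1}x_{i+1}\dots Q_kx_k\,\varphi$ is equivalent to a Boolean combination of homogeneous linear inequalities. So there is $K\ge1$ with the following property for all $b>0$: if $|x_1|,\dots,|x_{i-1}|<b$, then each truth value that this suffix takes is taken at some $|x_i|<Kb$. Hence restricting each $x_i$ to $|x_i|<b_i$ gives an equivalent sentence $\Phi_b$, provided that $b_{i+1}\ge Kb_i>0$ for all $i$. Consequently, $\Phi$ is equivalent to

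$$\exists d_k\in(0,1)\ \forall b_k\in(0,d_k)\ \cdots\ \exists d_1\in(0,1)\ \forall b_1\in(0,d_1).\ \Phi_b,$$

because either player can enforce the growth condition. All variables now lie in $(-1,1)$. Rescale them, and move the finer range restrictions into the matrix. We may thus assume that $\Phi=Q_1x_1\dots Q_kx_k\,\varphi$, with every quantifier over $(0,1)$.

Use the contracts

$$
\begin{array}{rcl}
\{\mathsf{true}\}&\mathtt{init}&\{R_1*\dots*R_k\}\\
\{\mathsf{true}\}&\mathtt{any}_i&\{\exists f.\ 0<f<1*V_i(f)\}\\
\forall f.\ \{[f]R_i*0<f<1\}&\mathtt{pick}_i&\{V_i(f)\}\\
\forall z.\ \{V_1(z_1)*\dots*V_k(z_k)*\varphi(z)\}&\mathtt{check}&\{\mathsf{true}\}.
\end{array}
$$

The program $s_\Phi$ calls `init`. Then, for $i=1,\dots,k$, it calls $\mathtt{any}_i$ if $Q_i=\forall$ and $\mathtt{pick}_i$ if $Q_i=\exists$. Finally it calls `check`.

Suppose that a sound verifier accepts $s_\Phi$. By Theorem 4.8, its complete trace is admissible, so the trace formula holds in $\mathcal N$. Let each postcondition supply exactly the stated amounts. Then the only instance of $V_i$ that is ever available is the one for the value chosen at step $i$. The precondition of `check` forces $\varphi$ to hold for these values, so $\Phi$ is true.

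Conversely, suppose that $\Phi$ is true. Its existential variables have Skolem terms $t_i(z_1,\dots,z_{i-1})$ with values in $(0,1)$, built from linear terms and if-then-else. Indeed, after eliminating the later quantifiers, it suffices to test the roots of the resulting linear forms, and the midpoints between any two of these roots, 0, and 1.

Move each call $\mathtt{pick}_i$ into a helper method. Writing $H_i$ for $V_1(z_1)*\dots*V_{i-1}(z_{i-1})$, annotate the helper with

$$\forall z.\ \{H_i*0<t_i<1*[t_i]R_i\}\ \ \mathtt{helper}_i\ \ \{H_i*V_i(t_i)\}.$$

In the helper, the greedy executor binds $f$ to $t_i$ and succeeds. In the main statement, it succeeds because the $t_i$ are Skolem terms. A basic verifier therefore accepts this program. A preserving one also accepts its inlining at depth 1, which is $s_\Phi$.

Berman's class contains $\mathrm{DTIME}(2^{O(n)})$, even with an NP oracle. The two running times are thus excluded by the time hierarchy theorem and its relativization. ∎

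In particular, polynomially many quantifier-free queries in linear arithmetic cannot suffice, whatever the heuristics. Theorem 5.2 matches this bound up to polynomial-time reductions. Any sound verifier becomes preserving, on the interfaces covered by that theorem, if it also accepts the flat programs whose verification condition is true.

The restriction on laws in Theorem 5.2 cannot simply be removed. Extend the greedy executor with *one-step folding*. If it has no chunk for an atom, it tries each law whose right side is an atom with that name, exhaling the left side without further folding and inhaling the right side.

**Theorem 6.2. Automatic folding.** *No sound and preserving verifier accepts everything that the greedy executor with one-step folding accepts.*

*Proof.* Take a two-counter machine in which every instruction changes the control state. Use a predicate $C_q(a,b)$ for each control state $q$. For each transition with guard $g$, add the law $\forall a,b.\ C_q(a,b)*g\Rrightarrow C_{q'}(a',b')$, where $a'$ and $b'$ are the updated counters. These are the folding rules of a mutually inductive definition. Let `init` ensure $C_{q_0}(0,0)$, and let `done` require $C_{\mathit{halt}}(a,b)$ for logical variables $a,b$.

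Suppose that the machine halts. Between `init` and `done`, call one helper for each configuration of the run. Give it an empty body, and use that configuration as its pre- and postcondition. Each call needs at most one fold, so the verifier accepts this program. It then also accepts the inlining `init(); done()`.

Suppose that the machine does not halt. Take the one-element monoid with $U$ the identity. For $p>0$, let $[p]C_q(a,b)$ be true exactly if $(q,a,b)$ is reachable. This is a model, and it refutes the trace formula of `init(); done()`. By Theorem 4.8, this program is unsafe, so the verifier rejects it.

The verifier would thus decide the halting problem for two-counter machines, which is undecidable [Minsky 1967]. ∎

## 7 Related Work

Dardinier et al. [2023] identified the problem of non-preserving inlining. Their condition applies to existing tools and covers resource introspection and classical SL, which we do not treat. Our results instead remove the condition on programs and show that reported errors are bugs. Dardinier et al. [2025] describe the choices of SL verifiers by angelic nondeterminism and relate that semantics to a program logic. Song et al. [2023] also interpret SL contracts through dual nondeterminism. Our trace formulas apply the same reading to one trace at a time, which Sect. 2 shows to be necessary for exactness.

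Calcagno, O'Hearn, and Yang [2007] prove completeness of sequential abstract SL through best local actions. Their logic has the conjunction rule. That rule is unsound with imprecise hidden state [O'Hearn et al. 2009], and Theorem 4.8 does not use it. Gotsman and Yang [2013] give a trace semantics for libraries with ownership transfer, using precise assertions.

Birkedal et al. [2021] derive trace properties from SL specifications, one specification at a time. Theorem 4.8(A) gives the strongest such property for every interface in our language. Sprenger et al. [2020] relate I/O specifications to sets of traces. Closest to Theorem 4.8(C) is the result of Zhang, Gregersen, and Tassarotti [2026] that linearizable libraries have logically atomic specifications in Iris. They also wrap a library with a prophecy of its calls and returns. Their theorem concerns one family of specifications in full Iris. Ours concerns all interfaces, and clients as well as libraries, in a logic without step-indexing. Prophecy variables are due to Abadi and Lamport [1991], and were brought to SL by Jung et al. [2020].

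Lemma 5.1 adapts Okada's phase-semantic proof to real amounts and laws. Bounding cut-free proof search by an alternating computation goes back to Lincoln et al. [1992]. Infinitesimal permissions appear in Chalice [Leino and Müller 2009], and Boyland et al. [2014] handle read permissions through constraints. Theorem 5.3 shows that, for wildcard contracts, one sign per instance is exact.

## 8 Conclusion

In our setting, a separation logic contract is equivalent to a condition on traces, and a prophecy variable makes the logic complete for both parties. Inlining can therefore be made exact for all programs. The cost depends on the contracts: one quantifier-free query for wildcards, and full quantifier alternation once chosen fractions can be named and constrained. With automatic folding of recursive predicates, no sound terminating verifier is verification-preserving. Natural next steps are to treat callbacks and step-indexed logics, and to implement the sign algorithm in an existing verifier.
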